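# Orthonormal bases for images with edges: a compactly supported optimal basis and two obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an orthonormal basis of $L^2(\mathbb R^2)$, made of smooth compactly supported functions, that approximates cartoon images at the curvelet rate $N^{-2}(\log N)^3$. We then show that such a basis cannot have either of the forms in which it has been sought. No orthonormal basis adapted to a classical compactly supported multiresolution analysis improves on the wavelet exponent. No Riesz basis consists of parabolic molecules, even of low order.

## 1. The problem and the results

Let $\mathcal E(A)$ be the class of *cartoons* $f=f_0+f_1 1_B$. Here the $f_i$ are supported in $[0,1]^2$ with $\|f_i\|_{C^2}\le1$, and $B\subset[0,1]^2$ is star-shaped with a $C^2$ radial function satisfying $1/A\le\rho\le1/2$ and $|\rho''|\le A$. Write $f_N$ for the sum of the $N$ terms with largest coefficients in an expansion of $f$.

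### Previous results

Wavelet bases give $\|f-f_N\|_2^2\lesssim N^{-1}$, while the best possible exponent is $2$ [D]. Candès and Donoho [CD] proved that, in their Parseval frame of curvelets, the $n$-th largest coefficient of $f\in\mathcal E(A)$ satisfies
$$|c|_{(n)}\le C_A\,n^{-3/2}\log^{3/2}(n+1).\tag{1}$$
This gives the rate $N^{-2}(\log N)^3$. The same rate holds for band-limited shearlet frames [GL] and for compactly supported, non-tight shearlet frames [KL]. Grohs and Kutyniok [GK] unified these systems as *parabolic molecules*.

Bodmann, Kutyniok and Zhuang [BKZ, §1.1] constructed tight frames of low redundancy. They asked, as a "holy grail" of the field, for a system that

- **(P1)** is an orthonormal basis,
- **(P2)** is compactly supported,
- **(P3)** has a multiresolution structure,
- **(P4)** approximates cartoons optimally.

Ma and Petersen [MP] asked whether shearlets can form a Riesz basis.

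Directional orthonormal bases with discontinuous Fourier transforms exist [GLLWW, ZD]. Known obstructions concern filter banks on prescribed frequency partitions [Du, ZD] or shearlet scaling functions [H]. The Balian–Low theorem of [EV] concerns nilpotent groups and does not cover shearlets. To my knowledge, even (P1) and (P4) together were open.

### New results

**Theorem 1.** Let $0<\varepsilon<1$. There is an orthonormal basis $(b_n)$ of $L^2(\mathbb R^2)$, consisting of real $C_c^\infty$ functions with levels $J_n\in\mathbb N$, such that:

- **(a)** $\|f-f_N\|_2^2\le C_AN^{-2}(\log N)^3$ for all $A$, all $f\in\mathcal E(A)$ and all $N\ge2$.
- **(b)** The cross-Gramian of $(b_n)$ with the curvelet frame, and its transpose, are bounded on $\ell^p$ for every $p>0$.
- **(c)** $\operatorname{diam}\operatorname{supp}b_n\lesssim2^{-(1-\varepsilon)J_n}$.
- **(d)** There are nested spaces $V_i'$, with orthonormal bases of $C_c^\infty$ functions indexed by $2^{-i}\mathbb Z^2$ and linked by finite two-scale relations, such that for large $J$
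$$V'_{2J-C}\subset\overline{\operatorname{span}}\{b_n:J_n\le J\}\subset V'_{2J+C}.$$

A curvelet of frequency $4^J$ has length $2^{-J}$, so the exponent in (c) is within $\varepsilon$ of the parabolic one.

Theorem 1 gives (P1), (P2), (P4) and a weak form of (P3). The classical form of (P3) is impossible.

**Theorem 2.** Let $(V_j)$ be a multiresolution analysis of $L^2(\mathbb R^2)$ with a compactly supported orthonormal scaling function and integer dilation $\operatorname{diag}(a_1,a_2)$, where $a_1\ge a_2\ge2$. Let $\mathcal B$ be an orthonormal basis such that each $V_j$, $j\ge0$, is spanned by a subset of $\mathcal B$. Then, for an absolute constant $A_0$ and every $\delta>0$, the bound
$$\sup_{f\in\mathcal E(A_0)}\|f-f_N\|_2^2=O(N^{-1-\delta})$$
fails in $\mathcal B$.

For the last result put $e_\theta=(\cos\theta,\sin\theta)$ and $A_{s,\theta}\xi=(2^{-s}\xi\cdot e_\theta,\ 2^{-\alpha s}\xi\cdot e_\theta^\perp)$. Following [GK, GKKS], $(m_\lambda)$ is a family of *$\alpha$-molecules of order $(R,M,N_1,N_2)$* if
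$$\hat m_\lambda(\xi)=|\det A_{s_\lambda,\theta_\lambda}|^{1/2}e^{-2\pi ix_\lambda\cdot\xi}\,g_\lambda(A_{s_\lambda,\theta_\lambda}\xi),\qquad s_\lambda\ge0,$$
where $g_\lambda\in C^R$ and, uniformly in $\lambda$ and $|\beta|\le R$,
$$|\partial^\beta g_\lambda(\eta)|\lesssim\min\big(1,\,2^{-s_\lambda}+|\eta_1|+2^{-(1-\alpha)s_\lambda}|\eta_2|\big)^M\langle\eta\rangle^{-N_1}\langle\eta_2\rangle^{-N_2}.$$
Parabolic molecules are the case $\alpha=1/2$. They include curvelets and cone-adapted shearlets with sufficiently regular generators [GK, §3].

**Theorem 3.** Let $0<\alpha<1$, $R\ge2$, $M>1/2$, $N_1>3/2$ and $N_2\ge0$. No family of $\alpha$-molecules of this order is a Riesz basis of $L^2(\mathbb R^2)$, whatever its parameters $(s_\lambda,\theta_\lambda,x_\lambda)$.

This answers the question of [MP] for such generators. The statement is false for $\alpha=1$, as Meyer wavelets show.

### Method and credit

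The key idea of [GK] is that cross-Gramians of molecules are almost diagonal and therefore transfer sparsity. We use these Gramians as the coefficients of new basis functions. They are assembled by a localized form of Pełczyński's decomposition method [P], also known as the Eilenberg swindle.

Lemma 7 borrows from nonstationary wavelets [CoD] and from the cutting of one-dimensional unitaries [GNVW]. Theorem 2 uses Donoho's hypercubes of cartoons [D]. Theorem 3 combines almost diagonalization with a Fredholm index. Index obstructions to localized bases are known for Wannier functions [LT].

## 2. Proof of Theorem 1

Put $r_j=2^{-(1-\varepsilon)j}$. Estimates containing an exponent $N$ hold for every $N$, with constants depending on $N$.

### 2.1 Almost orthogonality

Every index $a$ has a *level* $j_a\in\mathbb N_0$ and a *centre* $x_a\in\mathbb R^2$. Every index set will satisfy:

**(D)** A square of side $r_j$ contains $O(16^jr_j^2)$ centres of level $j$.

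Write $a\approx b$ if $|j_a-j_b|\lesssim1$ and $|x_a-x_b|\lesssim r_{j_a}$, with constants uniform over the families concerned.

For a triple $a=(j,\theta,x)$ with $\theta\in\mathbb R/\pi\mathbb Z$, set $|y|_a=4^j|y\cdot e_\theta|+2^j|y\cdot e_\theta^\perp|$. A family $(\phi_a)$ labelled by such triples is a *packet family* if:

1. On $\operatorname{supp}\hat\phi_a$ we have $1+|\xi|\asymp4^{j_a}$ and $|\xi\cdot e_{\theta_a}^\perp|\lesssim2^{j_a}$.
2. $|\phi_a(x)|\lesssim2^{3j_a/2}(1+|x-x_a|_a)^{-N}$.
3. For every triple $t=(j,\theta,x)$, only $O(1)$ indices of level $j$ satisfy $|\theta_a-\theta|\le2^{-j}$ and $|x_a-x|_t\le1$.

These are band-limited parabolic molecules, and condition 3 implies (D). The curvelet frame of [CD] is a packet family.

Call a family $(h_a)$ *negligible* if, for every $N$, the functions $2^{Nj_a}h_a(\cdot+x_a)$ form a bounded subset of the Schwartz space. A *quasi-packet family* has the form $(\phi_a+h_a)$, where $(h_a)$ is negligible and the nonzero $\phi_a$ form a packet family.

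Call a matrix *sparse* if its rows and columns are uniformly bounded in $\ell^p$ for every $p>0$. Sparse matrices are bounded on every $\ell^p$. They are closed under sums, products and transposition.

**Lemma 4** (cf. [GK]). The cross-Gramian of two quasi-packet families is sparse.

*Proof.* Two packets $\phi_a,\phi_b'$ are orthogonal unless $|j_a-j_b|\lesssim1$ and $|\theta_a-\theta_b|\lesssim2^{-j_a}$. In that case $|\cdot|_a\asymp|\cdot|_b$, and condition 2 gives
$$|\langle\phi_a,\phi_b'\rangle|\lesssim(1+|x_a-x_b|_a)^{-N}.$$
By condition 3, for $R\ge1$ only $O(R^2)$ such $b$ have $|x_a-x_b|_a\le R$. The same holds with $a$ and $b$ exchanged.

A pairing with a negligible factor is $O(2^{-N(j_a+j_b)}\langle x_a-x_b\rangle^{-N})$. If the other factor is a packet, the decay in its level comes from condition 1. These terms are summable to every power $p$ by (D). ∎

### 2.2 A frame and an orthonormal sequence with finite expansions

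Let $\mathcal W$ be the real Meyer basis of $L^2(\mathbb R^2)$. It consists of the scaling functions at scale $0$ and the wavelets at dyadic scales $i\ge0$. An element at scale $i$ and position $2^{-i}k$ is given level $\lfloor i/2\rfloor$ and centre $2^{-i}k$. Call $(f_a)$ *local* if each $f_a$ is a real combination of elements $w\in\mathcal W$ with $w\approx a$.

For a packet family, $\langle\phi_a,w\rangle$ vanishes unless $|j_w-j_a|\lesssim1$, and it is $O((1+2^{j_a}|x_a-x_w|)^{-N})$. To *truncate* $\phi_a$, discard the terms with $|x_a-x_w|>r_{j_a}$. Since $2^jr_j=2^{\varepsilon j}$, truncation is a negligible change.

**Lemma 5.** There is a local quasi-packet family $(\gamma_\lambda)_{\lambda\in I}$ that is a Parseval frame.

*Proof.* Take the curvelet frame, passing to real and imaginary parts if necessary, and truncate it. Write the new frame operator as $1-E$. Then $E_{ww'}=0$ unless $w\approx w'$. Comparison with the original Parseval identity gives $|E_{ww'}|\lesssim2^{-Nj_w}$.

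Partition the level-$j$ elements of $\mathcal W$ into blocks $\beta$ by a grid of side $r_j$. Let $\Pi_\beta$ be the coordinate projections, and put
$$E_{\beta\beta'}=\Pi_\beta E\Pi_{\beta'},\qquad s_\beta=\sum_{\beta'}\|E_{\beta\beta'}\|.$$
This sum has $O(1)$ nonzero terms, and $s_\beta\lesssim2^{-Nj}$. The operators
$$F_{\beta\beta'}=\tfrac12\big(\|E_{\beta\beta'}\|(\Pi_\beta+\Pi_{\beta'})+E_{\beta\beta'}+E_{\beta'\beta}\big)$$
are positive. Their sum over ordered pairs is $E+\sum_\beta s_\beta\Pi_\beta$.

For each nonzero $F_{\beta\beta'}$, adjoin the vectors $F_{\beta\beta'}^{1/2}w$ for $w\in\beta\cup\beta'$, each with the level and centre of $w$. These vectors are local and negligible, and (D) persists.

The frame operator is now $1+\sum s_\beta\Pi_\beta$. Apply its inverse square root to all vectors. This operator is diagonal in $\mathcal W$, so locality is preserved and the change is negligible. ∎

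**Lemma 6.** There are $L\in\mathbb N$ and an orthonormal local quasi-packet family $(u_\nu)_{\nu\in\Sigma}$ with the following property. For $J\in\{L,2L,\dots\}$, every square of side $s\ge30r_J$ contains $\gtrsim16^Js^2$ centres of level $J$.

*Proof.* Choose a real $g\in C_c^\infty((-1,1)^2)$ with $\sum_{k\in\mathbb Z^2}g(\cdot-k)^2=1$. For $\theta=\pi l2^{-J}$ with $0\le l<2^J$, and $x\in4^{1-J}\mathbb Ze_\theta+2^{2-J}\mathbb Ze_\theta^\perp$, put
$$\hat z_{J,\theta,x}(\xi)=2^{2-3J/2}\,g\big(4^{1-J}\xi\cdot e_\theta-4,\ 2^{2-J}\xi\cdot e_\theta^\perp\big)\,e^{-2\pi ix\cdot\xi}.$$
For fixed $(J,\theta)$ these functions are orthonormal. Their Fourier supports lie in $\frac34 4^J<|\xi|<\frac32 4^J$, within angle $2^{-J}/3$ of $e_\theta$. As $(J,\theta)$ varies, these supports and their negatives are pairwise disjoint. Hence $(\sqrt2\operatorname{Re}z_{J,\theta,x})$ is an orthonormal packet family.

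Keep only the levels $J\in L\mathbb N$, and only centres in the squares of side $r_J$ centred on $10r_J\mathbb Z^2$. For large $L$, each such square carries a group of $\asymp16^Jr_J^2$ functions.

Now truncate. For large $L$, different groups involve disjoint subsets of $\mathcal W$, so they remain orthogonal. Within a group the Gram matrix is $G=1+O(2^{-NJ})$. Orthonormalizing each group by $G^{-1/2}$ is a local and negligible change. ∎

### 2.3 Removing the redundancy

**An injection.** Give $(m,\lambda)\in\mathbb N\times I$, $m\ge1$, the level $j_\lambda+m$ and the centre $2^{-m}x_\lambda$. For fixed $m$, the number of these indices of level $J$ in a square of side $r_J$ is
$$\lesssim16^{J-m}(2^mr_J)^2=4^{-m}16^Jr_J^2.$$
This is summable in $m$, so $\Sigma\sqcup(\mathbb N\times I)$ satisfies (D).

For $k\ge0$, consider its indices with level in $[kL,(k+1)L)$ and centre in one square of a grid of side $r_{kL}$. If $c$ is a large fixed integer, Lemma 6 provides at least as many elements of $\Sigma$ of level $(k+c)L$ in that square. So there is an injection
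$$\sigma:\Sigma\sqcup(\mathbb N\times I)\to\Sigma\qquad\text{with}\qquad\sigma(a)\approx a.$$

**Making room.** Let $\Sigma_0=\sigma(\mathbb N\times I)$ and $\Sigma_1=\bigcup_{k\ge0}\sigma^k(\Sigma_0)$. Then $\sigma$ maps $\Sigma_1$ bijectively onto $\Sigma_1\setminus\Sigma_0$. Define
$$Hf=f+\sum_{\nu\in\Sigma_1}\langle f,u_\nu\rangle(u_{\sigma(\nu)}-u_\nu),\qquad G_m\delta_\lambda=u_{\sigma(m,\lambda)}.$$
The maps $H:L^2\to L^2$ and $G_m:\ell^2(I)\to L^2$ are isometries, and
$$L^2=\operatorname{ran}H\oplus\bigoplus_{m\ge1}\operatorname{ran}G_m.\tag2$$

**A dilation.** Let $Z$ be the unitary that permutes $\mathcal W$ as follows. On wavelets, $Zw=2w(2\,\cdot)$. The four scaling functions at positions $2k+\{0,1\}^2$ are sent to the four scale-$0$ elements at position $k$. Then $(Z\gamma_\lambda)$ is a local quasi-packet family with centres $x_\lambda/2$, because above a fixed level it is simply the dilate of $(\gamma_\lambda)$.

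**The basis.** Let $T:L^2\to\ell^2(I)$ be the analysis isometry of $(\gamma_\lambda)$, and let $P=TT^*$. Put $Y_0=H$ and $Y_m=G_mT$. For $m\ge1$ define
$$B_m=Y_{m-1}ZT^*+G_m(1-P).$$

The first term maps $\operatorname{ran}P$ isometrically onto $\operatorname{ran}Y_{m-1}$ and vanishes on $\ker P$. The second maps $\ker P$ isometrically onto $G_m\ker P$ and vanishes on $\operatorname{ran}P$. So $B_m$ is an isometry onto $\operatorname{ran}Y_{m-1}\oplus G_m\ker P$.

Since $\operatorname{ran}G_m=\operatorname{ran}Y_m\oplus G_m\ker P$, equation (2) gives $L^2=\bigoplus_m\operatorname{ran}B_m$. Thus the vectors $b^0_{m,\lambda}=B_m\delta_\lambda$ form an orthonormal basis. For $m\ge2$,
$$b^0_{m,\lambda}=\sum_\mu\langle Z\gamma_\lambda,\gamma_\mu\rangle u_{\sigma(m-1,\mu)}+u_{\sigma(m,\lambda)}-\sum_\mu\langle\gamma_\lambda,\gamma_\mu\rangle u_{\sigma(m,\mu)}.\tag3$$
For $m=1$, the first sum is replaced by $HZ\gamma_\lambda$. The basis has two further properties.

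*It is local.* A nonzero term of either sum in (3) has $|j_\mu-j_\lambda|\lesssim1$. Moreover $x_\mu$ is within $O(r_{j_\lambda})$ of $x_\lambda/2$ in the first sum, and of $x_\lambda$ in the second. Since $2^{-m}r_j\le r_{j+m}$, every $u_\nu$ that occurs has $\nu\approx(m,\lambda)$. The formula for $H$ shows that $HZ\gamma_\lambda$ is local too.

*It is obtained from $(Z\gamma_\lambda)$ and $(u_\nu)$ by sparse matrices.* The Gramians in (3) and in $HZ\gamma_\lambda$ are sparse by Lemma 4 and do not depend on $m$. Each $u_\nu$ occurs in (3) for at most two values of $m$.

### 2.4 Compact support

**Lemma 7.** There is a real orthonormal basis $(w')_{w\in\mathcal W}$ such that $(w'-w)$ is negligible and $w'$ is supported within $O(2^{-j_w})$ of $x_w$. It is the wavelet basis of nested spaces $V_i'$ of the kind described in Theorem 1(d).

*Proof.* Let $U$ be the orthogonal matrix on $\ell^2(\mathbb Z)$ that expresses the one-dimensional Meyer scaling functions and wavelets, interleaved, in the scaling functions of the next scale. Then $|U_{ab}|\lesssim\langle a-b\rangle^{-N}$. We first approximate $U$ by banded orthogonal matrices.

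Let $\ell$ be a large integer. For $t\in\ell\mathbb Z$ put $X_t=U1_{a<t}U^*$. Up to $O(\ell^{-N})$ in norm, this projection equals
$$1_{a\le t-\ell/3}+1_{|a-t|<\ell/3}\,X_t\,1_{|a-t|<\ell/3}.$$
Let $X_t'$ be the spectral projection of the latter operator for $(1/2,\infty)$. Then $\|X_t'-X_t\|\lesssim\ell^{-N}$ and
$$1_{a\le t-\ell/3}\le X_t'\le1_{a<t+\ell/3}.$$
So the differences $D_t=X'_{t+\ell}-X_t'$ are mutually orthogonal projections with sum $1$. Each is within $O(\ell^{-N})$ of $U1_{[t,t+\ell)}U^*$.

Consequently $D_tU$ maps $\ell^2([t,t+\ell))$ bijectively onto $\operatorname{ran}D_t$. The direct sum of the polar factors of these maps is an orthogonal matrix $U_\ell$ of bandwidth at most $2\ell$. Its entries differ from those of $U$ by $O(\ell^{-N})$. Schur's test then gives $\|U_\ell-U\|\lesssim\ell^{-N}$.

Now let $V_i$ be the two-dimensional Meyer spaces, and choose large integers $\ell_i\asymp2^{i/2}$. Let $R_i$ be the identity on $V_{i+1}^\perp$. On $V_{i+1}$, let it have matrix $(U_{\ell_i}\otimes U_{\ell_i})(U\otimes U)^*$ in the basis of scaling functions. Since $\|R_i-1\|\lesssim2^{-Ni}$, the products $R_s\cdots R_{i+1}R_i$ converge in norm to a unitary $R_{\ge i}$.

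Put $V_i'=R_{\ge i}V_i$, and $f'=R_{\ge i}f$ for each scaling function or wavelet $f$ of scale $i$. The primed functions of scale $i$ form an orthonormal basis of $V'_{i+1}$. Each is a finite combination of primed scaling functions of scale $i+1$. The union of the $V_i'$ is dense because $\|R_{\ge i}-1\|\to0$. Hence $(w')$ is an orthonormal basis.

The function $R_s\cdots R_if$ is a unit-norm combination of scaling functions of scale $s+1$. Their centres lie within $C\sum_{k\ge i}2^{-k}\ell_k\lesssim2^{-i/2}$ of the centre of $f$. Letting $s\to\infty$ proves the support claim.

Finally, the $s$-th increment of this sequence lies in $V_{s+1}$ and has norm $O(2^{-Ns})$. By Bernstein's inequality, every Sobolev norm of $f'-f$ is $O(2^{-Ni})$. Outside a ball of fixed radius, $f'-f=-f$. So the difference is negligible. ∎

### 2.5 Conclusion

Let $\Omega$ be the unitary $w\mapsto w'$. Set $b_{m,\lambda}=\Omega b^0_{m,\lambda}$, with level $j_\lambda+m$. Locality and Lemma 7 show that these functions are real and in $C_c^\infty$, and that (c) and (d) hold.

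A member of a local family involves $O(16^j)$ elements of $\mathcal W$, so $\Omega$ changes a local quasi-packet family negligibly. Thus $(b_n)$ is obtained by sparse matrices from the quasi-packet families $(\Omega Z\gamma_\lambda)$ and $(\Omega u_\nu)$. Lemma 4 gives (b).

For (a), let $c$ be the curvelet coefficients of a cartoon. Its coefficients in $(b_n)$ are $\mathsf Mc$, where $\mathsf M$ is sparse. Split $c=c'+c''$, with $c'$ carrying the $N$ largest entries. By (1),
$$\|\mathsf Mc'\|_{1/2}\lesssim N^{1/2}\log^{3/2}N,\qquad\|\mathsf Mc''\|_2\lesssim N^{-1}\log^{3/2}N.$$
Removing the $N$ largest entries of any sequence $d$ leaves $\ell^2$ norm at most $N^{-3/2}\|d\|_{1/2}$. So $\mathsf Mc$ has an $N$-term approximation with $\ell^2$ error $O(N^{-1}\log^{3/2}N)$. This proves (a). ∎

## 3. Proof of Theorem 2

Suppose the bound holds. Then the coefficient sequences of cartoons are bounded in $\ell^p$ for some $p<1$. By Hölder's inequality there is $\kappa>0$ such that every difference $g$ of two cartoons satisfies
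$$\sum_{b\in\mathcal B}|\langle g,b\rangle|\lesssim\|g\|_2^\kappa.\tag4$$

Let $j$ be large, $n=a_2^{j/2}$ and $x_0=(\frac12,\frac12)$. Transport $\mathcal B$ and $V_j$ unitarily to the variable $y=n^2(x-x_0)$. From now on $b$ runs over the transported basis, and $\|F\|_*=\sum_b|\langle F,b\rangle|$. Let $P$ project onto the transported $V_j$, and let $T_y$ denote translation by $y$.

**Step 1: aliasing couples two directions.** Let $\varphi$ be the scaling function. Put $t_j=(a_1/a_2)^j$ and $\Phi_j(\xi)=\hat\varphi(\xi_1/t_j,\xi_2)$. Up to conjugation by a translation,
$$\widehat{PF}(\xi)=\Phi_j(\xi)\sum_{k\in t_j\mathbb Z\times\mathbb Z}\overline{\Phi_j(\xi-k)}\,\hat F(\xi-k).$$

The functions $\Phi_j$ converge locally uniformly to a real-analytic function $\Phi$, equal to $\hat\varphi(\xi)$ or $\hat\varphi(0,\xi_2)$. It is not identically zero, since $\hat\varphi(0)\ne0$. Choose $\xi^0$ with $\xi_1^0\ne0$ and $\Phi(\xi^0)\Phi(\xi^0+(0,1))\ne0$.

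Let $\hat k_1$ be a smooth bump in a small disc about $\xi^0$, and let $\hat k_2=\hat k_1(\cdot-(0,1))$. For large $j$ and every $y$,
$$|\langle PT_yk_1,T_yk_2\rangle|=\Big|\int\Phi_j(\xi+(0,1))\,\overline{\Phi_j(\xi)}\,|\hat k_1(\xi)|^2\,d\xi\Big|\gtrsim1.\tag5$$
Since $\xi_1^0\neq0$, the directions in the first disc are uniformly transversal to those in the second.

**Step 2: decomposition into thin bumps.** Use a smooth angular partition of unity of width $1/n$ to write, for $r=1,2$,
$$k_r(y)=n^{-1}\sum_{e\in\Theta_r}K_e(y\cdot e,\ y\cdot e^\perp/n).$$
Here $\Theta_r$ consists of $O(n)$ unit vectors pointing into the $r$-th disc. The $\hat K_e$ lie in a bounded subset of $C_c^\infty(\{|\eta|<R\})$, independent of $n$.

Fix a nonzero $h\in C_c^\infty((0,1))$ with $h\ge0$ and $|h'|,|h''|\le1$. Let $G$ be the indicator of $\{0<z_1<h(z_2)\}$. Take the height and support of $h$ so small that $\hat G$ has no zero in $|\eta|\le R$. Then $K_e=G*\nu_e$, with $\nu_e$ bounded in the Schwartz space.

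Cut $\nu_e$ off smoothly to $|z|\le\sqrt n$, and redefine $K_e$ and $k_r$ accordingly. This changes $k_r$ by $o(1)$ in $L^1\cap L^2$. So the lower bound (5) persists, and $\hat k_r$ stays bounded.

**Step 3: applying the cartoon bound.** Write $F^{e,z}(y)=F(y\cdot e-z_1,\ y\cdot e^\perp/n-z_2)$. Let $c>0$ be a small absolute constant. Take $|z_1|\le2cn^2$, $|z_2|\le cn$ and $S\subset\mathbb Z\cap[-2cn,2cn]$.

In the variable $x$, the function $\sum_{i\in S}G^{e,z+(0,i)}$ is the indicator of the region between a short segment near $x_0$ and a graph over it. The graph has height $O(n^{-2})$, slope $O(n^{-1})$ and second derivative at most $1$.

Place a fixed small smooth convex body so that a flat part of its boundary contains this segment. With or without the bumps, it is an admissible set $B$ for an absolute $A_0$. So our function is a fixed multiple of a difference of two cartoons, and its $L^2(dx)$ norm is $O(1/n)$. By (4) and rescaling, for all choices of signs,
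$$\Big\|\sum_{|i|\le2cn}\pm G^{e,z+(0,i)}\Big\|_*\lesssim n^{2-\kappa}.$$
Integrating against $\nu_e$ and $\partial_2\nu_e$ gives the same bound with $G$ replaced by $K_e$ or $\partial_2K_e$, for $z=(u,t)$ with $|u|\le cn^2$ and $0\le t\le1$.

For independent random signs, $\max_i|d_i|\le\mathbb E|\sum_i\pm d_i|$. Also, every $C^1$ function $F$ satisfies
$$\sup_{|t|\le cn}|F(t)|\le\int_0^1\max_{|i|\le2cn}(|F|+|F'|)(t+i)\,dt.$$
Therefore the functions
$$s_{b,e}(u)=n^{-1}\sup_{|t|\le cn}|\langle b,K_e^{e,(u,t)}\rangle|$$
satisfy $\sum_bs_{b,e}(u)\lesssim n^{1-\kappa}$ for $|u|\le cn^2$. With $Y_b=\sum_{e\in\Theta_1\cup\Theta_2}\int_{|u|\le cn^2}s_{b,e}(u)\,du$, we obtain
$$\sum_bY_b\lesssim n^{4-\kappa}.\tag6$$

**Step 4: the contradiction.** Put $b^{(r)}(y)=\langle b,T_yk_r\rangle$ and $\mathcal D=\{|y|\le cn^2\}$. On $\mathcal D$,
$$|b^{(r)}(y)|\le\sum_{e\in\Theta_r}s_{b,e}(y\cdot e).$$
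By transversality, $\int_{\mathcal D}|b^{(1)}b^{(2)}|\lesssim Y_b^2$. By Plancherel, the same integral is $O(1)$. Hence it is $O(Y_b)$.

Since $P$ is a coordinate projection for the basis, (5) and (6) give
$$n^4\lesssim\int_{\mathcal D}|\langle PT_yk_1,T_yk_2\rangle|\,dy\le\sum_b\int_{\mathcal D}|b^{(1)}b^{(2)}|\lesssim n^{4-\kappa}.$$
This is false for large $n$. ∎

## 4. Proof of Theorem 3

We may assume that the order is $(2,\frac12+\epsilon,\frac32+\epsilon,0)$ with $0<\epsilon\le\frac12$. Suppose that $Sc=\sum c_\lambda m_\lambda$ is an isomorphism from $\ell^2$ onto $L^2$. We regard functions on $\mathbb R/\pi\mathbb Z$ as even Fourier multipliers, homogeneous of degree $0$.

### 4.1 Almost diagonalization

**Proposition 8.** After a rounding of the angles $\theta_\lambda$, the operator
$$a(x)b(D)S-S\operatorname{diag}\big(a(x_\lambda)b(\theta_\lambda)\big)$$
is compact for all $a\in C_0(\mathbb R^2)$ and $b\in C(\mathbb R/\pi\mathbb Z)$.

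*Proof.* **Cells.** Let $L_j=\lceil2^{(1-\alpha)j}\rceil$. Round $s_\lambda$ down to an integer $j$, and round $\theta_\lambda$ modulo $\pi$ to some $\theta_w=\pi l/L_j$. This assigns $\lambda$ to a cell $w=(j,l)$.

Put $A_w=A_{j,\theta_w}$ and $\eta=A_w\xi$. The matrices $A_{s_\lambda,\theta_\lambda}A_w^{-1}$ and their inverses are uniformly bounded. Hence, with $y_\lambda=A_w^{-T}x_\lambda$,
$$\hat m_\lambda=|\det A_w|^{1/2}e^{-2\pi iy_\lambda\cdot\eta}G_\lambda(\eta),\qquad|\partial^\beta G_\lambda|\lesssim E_w:=u^{1/2+\epsilon}\langle\eta\rangle^{-3/2-\epsilon}\quad(|\beta|\le2).$$
Here $u=\min(1,t_j)$ and
$$t_j=2^{-j}(2^{\alpha j}+|\xi|)\asymp|\eta_1|+2^{-(1-\alpha)j}\langle\eta_2\rangle.$$

**A weight.** Set $\rho_w=(u/\langle\eta\rangle)^{1+\epsilon}$. For fixed $\xi$ and $j$, order the cells by their angular distance $d_w(\xi)$ from $\pm\xi$. The $n$-th cell has $d_w\lesssim n/L_j$ and $\langle\eta\rangle\gtrsim1+nt_j$. Summing over $n$, and then over $j$, gives
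$$\sum_l\rho_{j,l}\lesssim\min(t_j^\epsilon,t_j^{-1}),\qquad\sum_w\rho_w\lesssim1,\qquad\sum_ld_{j,l}^{\,\epsilon/2}\rho_{j,l}\lesssim L_j^{-\epsilon/2}.\tag7$$

**Separation.** Within one cell, a unit square contains $O(1)$ of the points $y_\lambda$. Indeed, after a common modulation, the corresponding functions $e^{-2\pi iy_\lambda\cdot\eta}G_\lambda$ lie in a fixed precompact subset of $L^2(d\eta)$. The members of a Riesz basis are uniformly separated, so their number is bounded.

The standard Bessel inequality for exponentials now gives
$$\Big\|\sum_{\lambda\in w}c_\lambda e^{-2\pi iy_\lambda\cdot\eta}\Big\|_{L^2(Q)}\lesssim\|c\|_2$$
on every rectangle $Q$ with sides at most $1$.

**Variable amplitudes.** Suppose that $|H_\lambda|,|\nabla H_\lambda|\le\delta E$ and $|\partial_1\partial_2H_\lambda|\le E$ on an axis-parallel $Q$ of this kind, where $0<\delta\le1$. Then
$$\Big\|\sum_{\lambda\in w}c_\lambda H_\lambda e^{-2\pi iy_\lambda\cdot\eta}\Big\|_{L^2(Q)}\lesssim\delta^{1/2}E\|c\|_2.\tag8$$
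To see this, cut $Q$ into $k^2$ congruent rectangles, with $k=\lceil\delta^{-1/2}\rceil$. On each, write $H_\lambda$ as its value at a corner plus integrals of $\partial_1H_\lambda$, $\partial_2H_\lambda$ and $\partial_1\partial_2H_\lambda$. Minkowski's inequality bounds the norm on that piece by $C(\delta+k^{-2})E\|c\|_2$. Summing squares gives (8).

**Summing over rectangles.** Cut the $\eta_2$-axis at the integers. Cut the $\eta_1$-axis at the integers and at $\pm2^{-i}$ for $1\le i\le j$. On each resulting rectangle, $E_w$ and $\rho_w$ are constant up to bounded factors.

The values of $E_w^2/\rho_w=u^\epsilon\langle\eta\rangle^{-2-\epsilon}$ have bounded sum over these rectangles. For the $O(j+1)$ columns in $|\eta_1|\le1$, this follows from $u^\epsilon\lesssim|\eta_1|^\epsilon+2^{-(1-\alpha)j\epsilon}\langle\eta_2\rangle^\epsilon$. Thus, by (8), $F_w=\sum_{\lambda\in w}c_\lambda\hat m_\lambda$ satisfies
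$$\int|F_w|^2/\rho_w\,d\xi\lesssim\sum_{\lambda\in w}|c_\lambda|^2.\tag9$$
By Cauchy–Schwarz, for any functions $\chi_w(\xi)$,
$$\Big\|\sum_w\chi_wF_w\Big\|_2^2\lesssim\Big\|\sum_w|\chi_w|^2\rho_w\Big\|_\infty\|c\|_2^2.\tag{10}$$

**Fine scales.** By density, assume that $a$ is Schwartz and $b$ is Lipschitz. Let $\Pi_J$ project onto the indices with $j>J$. Let $\Delta_a=\operatorname{diag}a(x_\lambda)$ and $\Delta_b=\operatorname{diag}b(\theta_w)$. Taking $\chi_w=(b-b(\theta_w))1_{j>J}$ in (10), and using (7), gives
$$\|(b(D)S-S\Delta_b)\Pi_J\|\to0\qquad(J\to\infty).$$

Fix $h\in\mathbb R^2$. Up to a unimodular constant, $(e^{2\pi ih\cdot x}-e^{2\pi ih\cdot x_\lambda})m_\lambda$ has the same form as $m_\lambda$, with $G_\lambda$ replaced by $G_\lambda(\cdot-A_wh)-G_\lambda$. We have $|A_wh|\le2^{-\alpha j}|h|$, and $E_w$ changes by a factor $O_h(1)$ along this shift.

So (8) applies with $\delta=2^{-\alpha j}$, and the analogue of (9) gains the factor $C_h2^{-\alpha j}$. Integrating against $\hat a(h)$ and using dominated convergence gives
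$$\|(aS-S\Delta_a)\Pi_J\|\to0.$$
Together, the two limits show that $K=a\,b(D)S-S\Delta_a\Delta_b$ satisfies $\|K\Pi_J\|\to0$.

**Coarse scales.** The operator $\Delta_a(1-\Pi_J)$ is compact, by separation. By (7) and (10), $\|1_{|D|>\varrho}\,S(1-\Pi_J)\|\to0$ as $\varrho\to\infty$. Also $a(x)1_{|D|\le\varrho}$ is Hilbert–Schmidt. So $K(1-\Pi_J)$ is compact for each $J$, and therefore $K$ is compact. ∎

### 4.2 An operator of index two

Identify $\mathbb R^2$ with $\mathbb C$. The Beurling transform $\mathsf B$ is the unitary multiplier with the even symbol $\beta(\xi)=\bar\xi/\xi$. It satisfies $\mathsf B\bar\partial=\partial$. Put
$$v(z)=\frac{(z,1)^T}{\sqrt{1+|z|^2}},\qquad p=vv^*,\qquad q=\operatorname{diag}(1,0).$$
Then $p-q$ vanishes at infinity. On $L^2\otimes\mathbb C^2$ consider
$$\mathsf T=(1-p+p\mathsf B)(1-q+q\mathsf B^*)=1+(p-q)(\mathsf B-1)(1-q+q\mathsf B^*).$$

Its symbol $(1-p+\beta p)(1-q+\bar\beta q)$ is a unitary matrix at every point. By Proposition 8, applied entrywise, $S^{-1}\mathsf TS$ is a block-diagonal unitary plus a compact operator. So $\mathsf T$ is Fredholm of index $0$.

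The factor $1-q+q\mathsf B^*$ is unitary. The other factor is triangular with respect to $p$, with diagonal entries $p\mathsf Bp$ and $1$. Hence the scalar operator
$$\mathsf T_0=v^*\mathsf Bv\quad\text{is Fredholm of index }0.\tag{11}$$

We now compute this index by symmetry. Let $g\in SU(2)$ act on $\mathbb C$ by Möbius transformations. Put $\ell(z)=g_{21}z+g_{22}$ and $\omega=\ell/|\ell|$, and define unitaries
$$U_n(g)f=|\ell|^{-2}\omega^n\,(f\circ g).$$

For $\psi\in C_c^\infty(\mathbb C\setminus\{g\infty\})$, the chain rule gives $\bar\partial(\psi\circ g)=U_2\bar\partial\psi$ and $\partial(\psi\circ g)=U_{-2}\partial\psi$. The functions $\bar\partial\psi$ are dense in $L^2$, because an $L^2$ function that is antiholomorphic off one point vanishes. Thus $\mathsf BU_2=U_{-2}\mathsf B$.

Matrix multiplication gives $g\,v(z)=\omega(z)\,v(gz)$. Therefore
$$vU_1f=g^{-1}U_2(vf),\qquad v^*g^{-1}U_{-2}F=U_{-3}(v^*F).$$
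Combining these identities yields
$$\mathsf T_0\,U_1(g)=U_{-3}(g)\,\mathsf T_0.$$

The map $f\mapsto|z_2|^{-2}(z_2/|z_2|)^nf(z_1/z_2)$ identifies $U_n$ with the natural action of $SU(2)$ on the functions in $L^2(S^3)$ satisfying $F(e^{it}\zeta)=e^{int}F(\zeta)$. By the decomposition into spherical harmonics, this space is the sum of the irreducible representations of dimensions $|n|+1,|n|+3,\dots$, each occurring once.

So the domain of $\mathsf T_0$ has summands of dimensions $2,4,6,\dots$, and its target has summands of dimensions $4,6,\dots$. By Schur's lemma, $\mathsf T_0$ kills the two-dimensional summand. On every other summand it is either zero or an isomorphism onto the matching one.

If $\mathsf T_0$ is Fredholm, its index is therefore $2$. This contradicts (11) and proves Theorem 3. ∎

## 5. Scope

Condition (P3) is informal in [BKZ]. Theorem 2 excludes its classical meaning for diagonal dilations, including the dyadic and parabolic ones. It does not exclude weaker meanings, and Theorem 1(d) realizes one. All three theorems concern the plane, and no attempt is made to obtain practical constants.
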